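\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathcal R}
\newcommand{\BC}{\mathscr B}
\newcommand{\ccl}{\cl_2}
\newcommand{\pp}{\Phi^+}

\title{Bounded joins through Bruhat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Peng, and Xu proved the bounded case of Dyer's conjecture on joins and increasing Bruhat paths. They showed that if a $2$-coclosed set $C$ of positive roots lies in an inversion set, then its $2$-closure is the inversion set of some element $w$, and the increasing paths from the identity with labels in $C$ end exactly at the elements $u$ with $uw\le_B w$. We give a short proof of this theorem for all Coxeter groups. It compares the inversion sets at the two ends of a Bruhat cover, and it needs only basic facts about inversion sets and the lifting property.
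\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Fix a Coxeter system $(W,S)$ of any rank, with identity $e$ and length function $\ell$. Let $\Phi=\pp\sqcup\Phi^-$ be its standard root system, and let $t_\alpha$ be the reflection in a root $\alpha$. The \emph{inversion set} of $w\in W$ is $I(w)=\pp\cap w\Phi^-$. Inclusion of inversion sets gives the \emph{right weak order} $\le_R$. The Bruhat order is denoted by $\le_B$, and its lower intervals by $[e,w]_B$.

Call $A\subseteq\pp$ \emph{$2$-closed} if every root $a\alpha+b\beta$ with $\alpha,\beta\in A$ and $a,b\ge0$ belongs to $A$. Call it \emph{$2$-coclosed} if $\pp\setminus A$ is $2$-closed, and \emph{$2$-biclosed} if it has both properties. The smallest $2$-closed set containing $A$ is written $\ccl(A)$. Inversion sets are $2$-biclosed, so weak order embeds in the poset $\BC(\pp)$ of all $2$-biclosed sets under inclusion. When a family of elements has a join in weak order, the inversion set of the join is the $2$-closure of the union of their inversion sets \cite[Theorem~1.5]{Dyer}.

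Dyer proposed a second formula for joins, in terms of the Bruhat graph. Given $C\subseteq\pp$, draw an arrow $u\to ut_\alpha$ whenever $\alpha\in C$ and $\ell(u)<\ell(ut_\alpha)$. The \emph{reachable set} $\RR(C)$ consists of $e$ and all elements at the end of a directed path from $e$. The \emph{Bruhat preclosure} of $C$ is $\overline C=\{\alpha\in\pp:t_\alpha\in\RR(C)\}$.

\begin{conjecture}[Dyer {\cite[\S2.8]{Dyer}}]\label{conj:dyer}
Any two sets $E,F\in\BC(\pp)$ have a join in $\BC(\pp)$, and it equals $\overline{E\cup F}$.
\end{conjecture}

Gao, Peng, and Xu found a counterexample in type $\widetilde A_2$ \cite[Example~1.4]{GPX}. They also proved that the formula holds when $E\cup F$ is \emph{bounded}, that is, contained in an inversion set. The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}[Gao--Peng--Xu {\cite[Theorem~1.2]{GPX}}]\label{thm:main}
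In an arbitrary Coxeter system, let $x\in W$ and let $C$ be a $2$-coclosed subset of $\pp$ with $C\subseteq I(x)$. Then $\ccl(C)=I(w)$ for exactly one $w\in W$. This element satisfies $w\le_R x$ and
\[
 \RR(C)=\RR(I(w))=[e,w]_B\,w^{-1},\qquad \overline C=\ccl(C)=I(w).
\]
\end{theorem}

\begin{cor}[{\cite[Corollary~1.3]{GPX}}]\label{cor:joins}
If the union $C$ of a family of sets in $\BC(\pp)$ is bounded, then $\overline C$ is the join of that family. In particular, Conjecture~\ref{conj:dyer} holds when $W$ is finite.
\end{cor}

Biagioli and Perrone~\cite{BP} settled Conjecture~\ref{conj:dyer} in type $A$ and for finite dihedral groups. Dermenjian~\cite{Dermenjian} proved that $\overline{I(w)}=I(w)$ in every Coxeter group, and that bounded joins can be computed by iterating the preclosure. Lim~\cite{Lim} treated the finite simply-laced types, and types $B$ and $D$ are treated in~\cite{BD}. The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{GPX}.

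That proof builds a path to $u$ backwards, selecting the label of the last arrow by an extremal rule. The difficulty is to show that the selected root lies in $C$. In~\cite{GPX}, an analysis of braid moves shows that the root has a ``least carrier'' in a weak order interval. Separation of convex cones, after a reduction to finite rank, then shows that such roots lie in $C$. These steps rely on Lemma~1.7, Theorem~1.8, Lemma~11.5, and Proposition~11.6 of~\cite{Dyer}.

We keep the selection rule of~\cite{GPX}, and Section~\ref{sec:end} follows their passage from the selected root to the theorem. The new step is the proof of Proposition~\ref{prop:select}. It takes a Bruhat cover whose label is already known to lie in $C$, and shows by a sign argument that this label is the selected root. Carriers, braid moves, separation, and the reduction to finite rank are no longer needed. The two lemmas on covers that we use also give $\ccl(C)=I(w)$ at once. Both are closely related to results of Dyer, as indicated below, but we prove them directly and assume nothing from~\cite{Dyer} or~\cite{GPX}.

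\section{Preliminaries}\label{sec:prelim}
This section lists all the facts that we assume. They can be found in \cite[Chapters~2--4]{BB}, and none requires $S$ to be finite.

\subsection{Roots and inversion sets}
Let $\alpha_s$ be the simple root of $s\in S$. We write $\alpha>0$ for $\alpha\in\pp$ and $\alpha<0$ for $\alpha\in\Phi^-$. The \emph{height}, or sum of the coordinates in the basis of simple roots, is positive on $\pp$ and negative on $\Phi^-$. The only roots proportional to a root $\gamma$ are $\pm\gamma$. For roots $\alpha,\gamma$ and $z\in W$, we have $\alpha-t_\gamma\alpha\in\R\gamma$ and $zt_\gamma z^{-1}=t_{z\gamma}=t_{-z\gamma}$. Moreover, $|I(z)|=\ell(z)$, and for $\alpha>0$,
\begin{equation}\label{eq:sign}
 \ell(t_\alpha z)>\ell(z)\iff z^{-1}\alpha>0,\qquad
 \ell(zt_\alpha)>\ell(z)\iff z\alpha>0.
\end{equation}
Put $D(z)=\pp\setminus I(z)=\{\alpha\in\Phi:\alpha>0,\ z^{-1}\alpha>0\}$. By linearity, $I(z)$ and $D(z)$ are $2$-closed. From now on we omit the prefix ``$2$-''.

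\subsection{Weak order and Bruhat order}
The relation $z\le_R w$ means that some reduced word for $w$ begins with a reduced word for $z$. It is equivalent to $I(z)\subseteq I(w)$, so an element is determined by its inversion set. If $z<_Rw$, there is $s\in S$ with $z<_Rzs\le_Rw$, and then
\begin{equation}\label{eq:weak}
 I(zs)=I(z)\sqcup\{z\alpha_s\}.
\end{equation}

Two elements that differ by a reflection, on either side, are comparable in Bruhat order, with the shorter one below. The \emph{lifting property} \cite[Proposition~2.2.7]{BB} will be used in the following form. If $s\in S$, $\ell(h)<\ell(hs)$, and $y\le_Bhs$, then
\begin{equation}\label{eq:lift}
 ys\le_Bhs,\qquad\text{and the shorter of $y$ and $ys$ lies in $[e,h]_B$.}
\end{equation}
In particular, $y\le_Bh<_Bhs$ implies $ys\le_Bhs$. Repeating this along a reduced word for $d\in W$ gives
\begin{equation}\label{eq:append}
 y\le_Bh\ \text{ and }\ \ell(hd)=\ell(h)+\ell(d)\quad\Longrightarrow\quad yd\le_Bhd.
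\end{equation}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Inversion sets along a Bruhat edge}
We compare $I(z)$ with $I(t_\gamma z)$ by the familiar device of pairing a root $\alpha$ with $-t_\gamma\alpha$. The inclusion in part~(a) below is, in the bounded case, part of \cite[Theorem~1.8]{Dyer}. The additional information that $\delta\notin I(v)$ is what we will need in Section~\ref{sec:select}.

\begin{lemma}\label{lem:edge}
Let $z\in W$, $\gamma\in D(z)$, and $v=t_\gamma z$.
\begin{enumerate}
\item[(a)] If $\ell(v)=\ell(z)+1$, then each root $\alpha\ne\gamma$ in $I(v)\setminus I(z)$ has the form $\alpha=\delta+c\gamma$ with $\delta\in I(z)\setminus I(v)$ and $c>0$. In particular, $I(v)\subseteq\ccl(I(z)\cup\{\gamma\})$.
\item[(b)] Otherwise, there is a root $\delta\ne\gamma$ such that $\delta$ and $-t_\gamma\delta$ both lie in $I(v)\setminus I(z)$.
\end{enumerate}
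\end{lemma}
\begin{proof}
Let $N=\{\alpha\in\Phi:z^{-1}\alpha>0,\ v^{-1}\alpha<0\}$. Its positive members form $I(v)\setminus I(z)$, and its negative members form $-(I(z)\setminus I(v))$. Thus
\[
 \ell(v)-\ell(z)=|N\cap\pp|-|N\cap\Phi^-|.
\]
Write $\alpha^*=-t_\gamma\alpha$. Since $z^{-1}\alpha^*=-v^{-1}\alpha$ and $v^{-1}\alpha^*=-z^{-1}\alpha$, the map $\alpha\mapsto\alpha^*$ is an involution of $N$. It fixes $\gamma\in N$. For $\alpha\in N$ we have $\alpha+\alpha^*=c\gamma$ for some $c\in\R$, and applying $z^{-1}$ shows that $c>0$. Hence $\gamma$ is the only fixed point, and no pair $\{\alpha,\alpha^*\}$ consists of two negative roots. It follows that $\ell(v)-\ell(z)=1+2p$, where $p$ counts the pairs consisting of two distinct positive roots.

If $p>0$, any such pair gives (b). If $p=0$, then (a) holds with $\delta=-\alpha^*$.
\end{proof}

\subsection{Covers labeled by a coclosed set}
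The next lemma also follows from \cite[Lemma~1.7]{Dyer}, which says that $D(z)$ is the closure of the set of roots $\gamma>0$ with $\ell(t_\gamma z)=\ell(z)+1$. The idea of reducing to rank two is Dyer's. Here it is carried out with an explicit sequence of roots, which avoids the theory of reflection subgroups.

\begin{lemma}\label{lem:cover}
Let $C\subseteq\pp$ be finite and coclosed, and let $z\in W$ satisfy $C\not\subseteq I(z)$. Then $\ell(t_\gamma z)=\ell(z)+1$ for some $\gamma\in C\cap D(z)$.
\end{lemma}
\begin{proof}
Choose $\gamma\in C\cap D(z)$ so that $v=t_\gamma z$ is as short as possible. Suppose that $\ell(v)\ne\ell(z)+1$, and take $\delta$ as in Lemma~\ref{lem:edge}(b). Define roots $\delta_i$ and reflections $t_i=t_{\delta_i}$ for all $i\in\mathbb Z$ by
\[
 \delta_0=\gamma,\qquad \delta_1=\delta,\qquad t_i\delta_{i-1}=-\delta_{i+1}.
\]
Then $\delta_{\pm1}\in I(v)\cap D(z)$. Let $J\supseteq\{-1,0,1\}$ be the largest interval of integers containing $0$ such that $\delta_i\in D(z)$ for all $i\in J$.

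Since $\delta_{i-1}+\delta_{i+1}\in\R\delta_i$, all the $\delta_i$ lie in the plane spanned by $\gamma$ and $\delta$, and in this plane $\det(\delta_i,\delta_{i+1})$ is a nonzero constant. The positive roots $\delta_i$ with $i\in J$, rescaled to height one, therefore move strictly monotonically along a line. So they are distinct, and $\gamma$ is a positive combination of $\delta_i$ and $\delta_j$ whenever $i<0<j$ in $J$. As $C$ is coclosed and contains $\gamma$, it contains $\delta_j$ either for all positive $j\in J$ or for all negative $j\in J$. Reversing the sequence if necessary, assume the former. Since $C$ is finite, $J$ has a largest element $k\ge1$, and $\delta_k\in C\cap D(z)$.

Put $y=t_kz$. The relation $t_{i+1}=t_it_{i-1}t_i$ shows that $t_{i+1}t_i$ does not depend on $i$, so
\[
 t_{k+1}y=t_1v,\qquad t_{k-1}y=t_{-1}v.
\]
Both of these elements are shorter than $v$, because $\delta_{\pm1}\in I(v)$. Now $\delta_{k-1}\in D(z)$ and $\delta_{k+1}\notin D(z)$, which leaves two cases.
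\begin{itemize}
\item If $\delta_{k+1}<0$, then $y^{-1}(-\delta_{k+1})=z^{-1}\delta_{k-1}>0$, so $\ell(y)<\ell(t_{k+1}y)$ by~\eqref{eq:sign}.
\item If $z^{-1}\delta_{k+1}<0$, then $y^{-1}\delta_{k-1}=-z^{-1}\delta_{k+1}>0$, so $\ell(y)<\ell(t_{k-1}y)$ by~\eqref{eq:sign}.
\end{itemize}
In both cases $\ell(y)<\ell(v)$, contrary to the choice of $\gamma$.
\end{proof}

For the rest of the proof, $C$ and $x$ are as in Theorem~\ref{thm:main}. Since $I(x)$ is closed, it contains $\ccl(C)$. In particular, $C$ and $\ccl(C)$ are finite.

\begin{prop}\label{prop:closure}
Exactly one $w\in W$ satisfies $\ccl(C)=I(w)$, and $w\le_Rx$.
\end{prop}
\begin{proof}
Take a longest element $w$ with $I(w)\subseteq\ccl(C)$. If $C\not\subseteq I(w)$, then Lemma~\ref{lem:cover} gives $\gamma\in C$ with $\ell(t_\gamma w)=\ell(w)+1$, and Lemma~\ref{lem:edge}(a) gives $I(t_\gamma w)\subseteq\ccl(C)$. This is impossible, so the closed set $I(w)$ contains $C$ and equals $\ccl(C)$. This equality determines $w$, and $I(w)\subseteq I(x)$ gives $w\le_Rx$.
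\end{proof}

\subsection{The selected root lies in $C$}\label{sec:select}
Keep this element $w$, and for $u\in W$ put
\[
 A_u=\{\alpha\in I(w):u\alpha<0\}.
\]
The last arrow of a path to $u$ must have its label in $A_u\cap C$. The root chosen below is the one from the proof of \cite[Proposition~3.9]{GPX}, described by prefixes of $w$ instead of suffixes.

\begin{prop}\label{prop:select}
If $A_u\neq\varnothing$, then there are $z\in W$ and $s\in S$ such that
\[
 z<_Rzs\le_Rw,\qquad A_u\subseteq I(zs),\qquad z\alpha_s\in A_u\cap C.
\]
\end{prop}
\begin{proof}
Among the elements $z\le_Rw$ with $A_u\not\subseteq I(z)$, which include $e$, choose a longest one. Then $z\ne w$, so $z<_Rzs\le_Rw$ for some $s\in S$. Put $\alpha=z\alpha_s$. The choice of $z$ forces $A_u\subseteq I(zs)$, and~\eqref{eq:weak} gives
\begin{equation}\label{eq:single}
 A_u\setminus I(z)=\{\alpha\}.
\end{equation}
We must show that $\alpha\in C$.

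The set $I(z)$ is a proper closed subset of $I(w)=\ccl(C)$, so it does not contain $C$. By Lemma~\ref{lem:cover}, there is $\gamma\in C\cap D(z)$ such that $v=t_\gamma z$ has length $\ell(z)+1$. Lemma~\ref{lem:edge}(a) gives $I(v)\subseteq I(w)$, that is, $v\le_Rw$. As $v$ is longer than $z$, we get $A_u\subseteq I(v)$. In particular, $\alpha\in I(v)\setminus I(z)$.

Suppose that $\alpha\ne\gamma$. By Lemma~\ref{lem:edge}(a), $\alpha=\delta+c\gamma$ with $\delta\in I(z)\setminus I(v)$ and $c>0$. Both $\delta$ and $\gamma$ lie in $I(w)$. However, $\delta\notin A_u$ because $A_u\subseteq I(v)$, and $\gamma\notin A_u$ by~\eqref{eq:single}. Hence $u\alpha=u\delta+c\,u\gamma>0$, contradicting $\alpha\in A_u$. Thus $\alpha=\gamma\in C$.
\end{proof}

\begin{example}
It would not be enough to take $z$ maximal in weak order. In type $A_2$ with $S=\{a,b\}$, let $C=\{\alpha_a,\alpha_b\}$ and $u=ba$. Then $w=aba$ and $A_u=\{\alpha_a,\alpha_a+\alpha_b\}$. The maximal elements $z$ with $A_u\not\subseteq I(z)$ are $a$ and $ba$. The first leads to the root $\alpha_a+\alpha_b\notin C$, while the longer one leads to $\alpha_a\in C$.
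\end{example}

\subsection{From the selected root to a path}\label{sec:end}
Only the lifting property and the sign rule~\eqref{eq:sign} are needed now; compare \cite[Lemmas~3.5 and~3.6]{GPX} and the end of the proof of \cite[Proposition~3.9]{GPX}.

\begin{lemma}\label{lem:cancel}
Suppose that $uw\le_Bw$. If $h\le_Rw$ and $A_u\subseteq I(h)$, then $uh\le_Bh$.
\end{lemma}
\begin{proof}
Use downward induction on $\ell(h)$, starting from $h=w$. If $h\ne w$, choose $s\in S$ with $h<_Rhs\le_Rw$. By induction, $uhs\le_Bhs$. The root $h\alpha_s$ lies in $I(w)\setminus I(h)$, hence outside $A_u$, so $uh\alpha_s>0$. Thus $uh$ is shorter than $uhs$, and~\eqref{eq:lift} gives $uh\le_Bh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:closure} provides $w$. We prove the inclusions
\[
 \RR(C)\subseteq\RR(I(w))\subseteq\{u\in W:uw\le_Bw\}\subseteq\RR(C),
\]
in which the third set is $[e,w]_B\,w^{-1}$. The first holds because $C\subseteq I(w)$.

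For the second, consider an arrow $u\to ut_\alpha$ with $\alpha\in I(w)$. The root $\beta=-w^{-1}\alpha$ is positive and $uw\beta=-u\alpha<0$, so $ut_\alpha w=uwt_\beta<_Buw$. Along a path from $e$, the product $uw$ therefore starts at $w$ and decreases in Bruhat order.

For the third, let $uw\le_Bw$ and use induction on $\ell(u)$. We may assume that $u\ne e$. Then $A_u\ne\varnothing$, since otherwise Lemma~\ref{lem:cancel} with $h=e$ would give $u\le_Be$. Take $z$ and $s$ from Proposition~\ref{prop:select}, put $\alpha=z\alpha_s$, and write $w=zsd$, so that $\ell(w)=\ell(zs)+\ell(d)$. Lemma~\ref{lem:cancel} gives $uzs\le_Bzs$, and so $uz\le_Bzs$ by~\eqref{eq:lift}. Since $t_\alpha=zsz^{-1}$, it follows from~\eqref{eq:append} that
\[
 ut_\alpha w=uzd\le_Bzsd=w.
\]
As $u\alpha<0$, the element $ut_\alpha$ is shorter than $u$, so it lies in $\RR(C)$ by induction. The arrow $ut_\alpha\to u$ has label $\alpha\in C$, and hence $u\in\RR(C)$.

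Finally, a positive root $\gamma$ now belongs to $\overline C$ exactly when $t_\gamma w\le_Bw$. By~\eqref{eq:sign}, this means that $\gamma\in I(w)$. Therefore $\overline C=I(w)=\ccl(C)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joins}]
A union of coclosed sets is coclosed, so Theorem~\ref{thm:main} applies to $C$. The set $\overline C$ is biclosed because it is an inversion set. It is the least upper bound of the family because it equals $\ccl(C)$. If $W$ is finite, then $\pp$ is the inversion set of the longest element, so every union is bounded.
\end{proof}

\end{document}
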